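# Black hole entropy emission and the single-channel limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the entropy $\dot S$ and the energy $P$ that a Kerr–Newman black hole radiates per unit time into a neutral massless scalar field. The exact greybody factors, all partial waves and superradiance are included. We prove that $\dot S<(\pi P/3)^{1/2}$ for every subextremal mass, spin and charge. The whole black hole therefore stays below Pendry's limit for a single one-dimensional channel. We also determine $\dot S$ and $P$ on the entire family, up to absolute constant factors. Kerr black holes follow the one-dimensional law $\dot S\propto P^{1/2}$ within fixed factors all the way to extremality. The law degenerates only as $|Q|/M\to1$, where the effective dimension of the emitter can take any value from 3 to 7.

## I. Introduction

Hawking radiation [1] carries entropy as well as energy, and the relation between the two fluxes reveals the dimension of the emitter. A hot body in $D$ space dimensions has $\dot S\propto P^{D/(D+1)}$. A single one-dimensional channel obeys Pendry's limit [2],

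$$\dot S\le\left(\frac{\pi P}{3}\right)^{1/2}. \tag{1}$$

We use Planck units. Bekenstein and Mayo [3] observed that a Schwarzschild black hole has $\dot S\propto P^{1/2}$, with a coefficient below that of Eq. (1), and proposed that black holes are one-dimensional entropy emitters.

The scaling was later extended to Schwarzschild black holes in any dimension [4,5]. The near-horizon flux has also been modelled as transport in one channel, including for rotating holes [6,7], although that picture leaves out the potential barrier. Hod [8] kept the barrier and found $\dot S\propto P^{3/4}\ln(1/P)$ for scalar emission from a near-extremal Reissner–Nordström (RN) black hole.

Wei and Liu [9] then showed by dimensional analysis that $\dot S=C\,P^{1/2}$, where $C$ depends on the dimensionless charge and spin of the hole. They concluded that black holes other than Schwarzschild are in general not one-dimensional emitters.

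Dimensional analysis does not determine the size of $C$, and this leaves two questions. Can rotation push a black hole above the limit (1)? Where does the one-dimensional law fail by more than a bounded factor? Numerical emission rates for selected holes are known [10], as are low-frequency approximations [11], but to our knowledge neither question has been settled for the whole Kerr–Newman family. We answer both for a neutral massless scalar field. The results are Eqs. (22) and (26).

## II. Pendry's treatment and its black hole version

A bosonic mode with mean occupation number $n$ carries at most the entropy

$$H(n)=(1+n)\ln(1+n)-n\ln n .$$

In one channel the entropy flux at fixed power is largest for a Planck spectrum. This spectrum has $P=\pi T^2/12$ and $\dot S=\pi T/6$, which gives Eq. (1). For $N$ channels the limit is larger by a factor $\sqrt N$.

A black hole has one channel for each partial wave. Its fluxes are [1,10,12]

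$$P=\sum_{\ell m}\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,n_{\ell m},\qquad \dot S=\sum_{\ell m}\int_0^\infty\frac{d\omega}{2\pi}\,H(n_{\ell m}), \tag{2}$$

$$n_{\ell m}=\frac{\Gamma_{\ell m}(\omega)}{e^{x}-1},\qquad x=\frac{\omega-m\Omega}{T}.$$

Here $T$ and $\Omega$ are the temperature and angular velocity of the horizon, and $\Gamma_{\ell m}$ is the greybody factor.

Since there are infinitely many channels, Pendry's argument gives no bound on Eq. (2). Bekenstein and Mayo relied on Page's numerical results, and found 15.1% of the limit for one photon polarization emitted by a Schwarzschild black hole [3]. Rotation makes the problem harder, because every channel with $m>0$ has a superradiant band $\omega<m\Omega$ with no Boltzmann suppression. We need upper bounds on $n_{\ell m}$ that can be summed uniformly up to extremality.

## III. Our argument

We first derive an exact formula for $1/n$. It gives one bound at low frequency and another in and near the superradiant band. We then sum these bounds over all modes. All decimals below are values of elementary expressions, rounded in the safe direction.

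### Notation

Set $M=1$, take $a\ge0$, and define

$$\sigma=\sqrt{1-a^2-Q^2}>0,\qquad \rho=\sqrt{a^2+\sigma^2}\le1 .$$

The radial equation is

$$\Delta(\Delta R')'+(K^2-\lambda\Delta)R=0, \tag{3}$$

with $\Delta=(r-1)^2-\sigma^2$ and $K=(r^2+a^2)\omega-am$. We use the variables

$$\epsilon=2\omega,\qquad c=\sigma\omega,\qquad \eta=\frac{(1+\rho^2)\omega-am}{\sigma},\qquad J=\ell+\tfrac12,\qquad j=\ell-m .$$

Then $x=2\pi(\epsilon+\eta)$. Since $1+\rho^2\ge2\sigma$, we have $d\eta/d\epsilon\ge1$, and $\eta\ge\epsilon$ when $m\le0$. Also

$$c(c-\eta)=\omega\,[am-(1+a^2)\omega]\le\tfrac12a\epsilon(m-\epsilon), \tag{4}$$

so $\eta<0$ requires $\epsilon<m$.

The separation constant $\lambda$ is an eigenvalue of

$$-\frac1{\sin\vartheta}\partial_\vartheta\sin\vartheta\,\partial_\vartheta+\left(\frac m{\sin\vartheta}-a\omega\sin\vartheta\right)^2 .$$

The min–max principle gives

$$0\le\lambda-\ell(\ell+1)+am\epsilon\le a^2\omega^2 . \tag{5}$$

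For $\epsilon\le m$ the angular potential satisfies

$$m^2\cot^2\vartheta-a^2\omega^2\cos^2\vartheta+(m-a\omega)^2\ \ge\ \tfrac34m^2\cot^2\vartheta+(m-\epsilon/2)^2 .$$

A potential $k^2\cot^2\vartheta$ has eigenvalues $j(j+1)+(2j+1)k$. Hence

$$\lambda\ge j(j+1)+\tfrac{\sqrt3}2(2j+1)m+(m-\epsilon/2)^2\qquad(\epsilon\le m). \tag{6}$$

Finally, let $w=\ln(1+1/n)$. Since $0<\Gamma\le1$ for $x>0$,

$$w\ge x\qquad(x>0). \tag{7}$$

### An exact formula

With $z=(r-1)/\sigma$, Eq. (3) becomes

$$\partial_z\big[(z^2-1)\partial_zR\big]+\left\{\frac{[c(z^2-1)+\epsilon z+\eta]^2}{z^2-1}-\lambda\right\}R=0 .$$

Let $R\sim z^{-1+i\epsilon}e^{icz}$ be the outgoing solution. This asymptotic form holds for $0\le\arg z\le\pi/2$ and may be differentiated [13]. We may assume $x\ne0$, which removes at most one frequency per channel. Near the horizon,

$$R\simeq A_+(z-1)^{ix/4\pi}+A_-(z-1)^{-ix/4\pi},\qquad \Gamma=1-|A_-/A_+|^2 .$$

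The current $(z^2-1)\,{\rm Im}(\bar R\,\partial_zR)$ is constant for $z>1$, so

$$c=\frac x{2\pi}\left(|A_+|^2-|A_-|^2\right).$$

As in the monodromy approach to scattering [14,15], we continue $R$ around the horizon. Passing through the upper half plane to $-1<z<1$, we find there the constant current

$$F=\frac x{2\pi}\left(e^{-x/2}|A_+|^2-e^{x/2}|A_-|^2\right).$$

Eliminating $A_\pm$ gives $1/n=e^x-e^{x/2}F/c$.

We evaluate $F$ at $z=0$, approached along the imaginary axis. The function

$$u(s)=e^{\pi\epsilon/2}\sqrt{\cosh s}\;R(i\sinh s)$$

satisfies $u''=Vu$, where

$$V=(p-i\epsilon\tanh s)^2+\lambda+\tfrac14(1+{\rm sech}^2s),\qquad p=c\cosh s-\eta\,{\rm sech}\,s . \tag{8}$$

As $s\to\infty$ we have $-\bar uu'\sim c\,e^{-2c\sinh s}$. Since $F=e^{-\pi\epsilon}\,{\rm Re}(\bar uu')|_{s=0}$,

$$\frac1n=e^x-\frac{e^{\pi\eta}}c\,{\rm Re}(\bar uu')\Big|_{s=0}. \tag{9}$$

To bound the last term, choose a smooth angle $\theta(s)\in(-\frac\pi2,\frac\pi2)$ that vanishes at $0$ and $\infty$, and a function $g\ge0$ with

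$$g^2+\tfrac14\theta'^2\le\cos\theta\;{\rm Re}(e^{i\theta}V). \tag{10}$$

Put $X+iY=-e^{i\theta}\bar uu'$. The arithmetic–geometric mean and Cauchy–Schwarz inequalities give

$$\begin{aligned}-X'&=\cos\theta\,|u'|^2+{\rm Re}(e^{i\theta}V)\,|u|^2+\theta'Y\\&\ge\sqrt{4g^2+\theta'^2}\,\sqrt{X^2+Y^2}+\theta'Y\ \ge\ 2gX .\end{aligned}$$

Thus $X\exp(2\int_0^sg)$ is nonincreasing. Using $\int_0^sp=c\sinh s-\pi\eta/2+o(1)$ in Eq. (9), we obtain

$$\frac1n\ge e^x+\exp\left[2\int_0^\infty(g-p)\,ds\right]. \tag{11}$$

This resembles a WKB formula, but it is an exact inequality.

### Low frequencies

Take $\theta=0$, and write $\eta_+=\max(\eta,0)$ and $\mu=\max(-\eta,0)$. Then

$${\rm Re}\,V\ge(c\cosh s+\mu\,{\rm sech}\,s)^2+\lambda+\tfrac14-\epsilon^2-2c\eta_+ .$$

By Eq. (5) and $2c\eta\le\epsilon^2-am\epsilon$, the choice $g^2=(c\cosh s+\mu\,{\rm sech}\,s)^2+L^2$ satisfies Eq. (10) for any $L>0$ with

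$$L^2\le J^2-2\epsilon^2\quad(\eta\ge0),\qquad L^2\le J^2-m\epsilon-\epsilon^2\quad(\eta<0). \tag{12}$$

Let $f(y)=\sqrt{y^2+L^2}-y$. By convexity, $f(y_1+y_2)\ge f(y_1)+f(y_2)-L$. The exponent in Eq. (11) is therefore at least $\pi\eta_++2I_1-2I_2$, where

$$I_1=\int_0^\infty f(c\cosh s)\,ds\ge L\ln\frac{4L}{ec},$$

$$I_2=\int_0^\infty[L-f(\mu\,{\rm sech}\,s)]\,ds=\frac12\int_0^L\ln\Big(1+\frac{\mu^2}{y^2}\Big)dy\le L\ln\frac{e\sqrt{L^2/3+\mu^2}}{L}.$$

For $I_1$, replacing $\cosh s$ by $e^s/2$ shows that the difference of the two sides tends to zero as $c\to0$. This difference is nondecreasing in $c$, because $c\,\partial_cI_1\ge\int_0^\infty f'(y)\,dy=-L$. The two integrals for $I_2$ agree because both vanish at $\mu=0$ and have $\mu$-derivative $\arctan(L/\mu)$. The bound on $I_2$ is Jensen's inequality applied to $\ln(y^2+\mu^2)$.

For $\eta\ge0$ we have $I_2=0$, and so

$$\frac1n\ge e^x+e^{\pi\eta}\left(\frac{8L}{e\sigma\epsilon}\right)^{2L}. \tag{13}$$

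Now let $\ell\ge1$ and $\epsilon\le J/3$, with either sign of $\eta$. Choose

$$L^2=J^2-\ell\epsilon-\epsilon^2\ \ge\ L_\ell^2\equiv\tfrac59J^2+\tfrac16J .$$

Using Eq. (4),

$$c\sqrt{L^2/3+\mu^2}\le\frac{\rho\epsilon}2\max\Big(\frac L{\sqrt3},\,\ell-\epsilon\Big)\le\frac{\rho\epsilon}2\cdot\frac{6L^2}{5(J+1)} .$$

The last step uses two facts. First, $108L_\ell^2\ge25(J+1)^2$. Second, $6L^2-5(J+1)(\ell-\epsilon)$ is concave in $\epsilon$ and positive at $\epsilon=0$ and $\epsilon=J/3$. We conclude that

$$n\le e^{-\pi\eta_+}q^{2L},\qquad q=\frac{3e^2\rho\,\epsilon}{20(J+1)}<0.37\qquad(\ell\ge1,\ \epsilon\le J/3). \tag{14}$$

### The superradiant band and its neighborhood

Suppose that $\epsilon\ge J/3$ and $\eta\le-\epsilon/2$. Here ${\rm Re}\,V$ can be negative, so we need $\theta\neq0$. Define

$$t=\sinh s,\qquad \kappa=\frac\epsilon{\sqrt2},\qquad \alpha=c-\eta\ge\frac{(1+\sigma)\epsilon}2,\qquad N=p^2+\kappa^2\tanh^2s,$$

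and choose

$$\tan\theta=\frac{\kappa\tanh s}p=\frac{\kappa t}{\alpha+ct^2}.$$

Direct substitution gives $|\theta'|\le\kappa p/N$ and

$$\cos\theta\,{\rm Re}(e^{i\theta}V)=p^2+\frac{p^2}N\Big[\lambda+\tfrac14(1+{\rm sech}^2s)-(\epsilon-\kappa)^2\tanh^2s\Big].$$

Since $\alpha^2\ge\kappa^2/2$,

$$N\ge\kappa^2\big(1-\tfrac12{\rm sech}^2s\big)\ge\frac{\kappa^2}{1+{\rm sech}^2s}.$$

The term $\frac14(1+{\rm sech}^2s)$ therefore covers $\theta'^2/4$, and Eq. (10) holds with

$$g=p\sqrt{1+\Lambda/N},\qquad \Lambda=\lambda-(\epsilon-\kappa)^2 .$$

Equation (6) shows that $\Lambda>0$.

Next set $y=ct-\alpha/t\in\mathbb R$ and $v^2=4c\alpha+\kappa^2$. Then

$$\frac{p\,ds}N=\frac{dy}{y^2+v^2},\qquad \frac1N=\frac{1+t^{-2}}{y^2+v^2}.$$

The measure $p\,ds/N$ has total mass $\pi/v$. The part of $t^{-2}$ that is even in $y$ equals $(y^2+2c\alpha)/2\alpha^2$. The mean of $1/N$ in this measure thus satisfies

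$$v^2\Big\langle\frac1N\Big\rangle=\frac12+\frac{3c}{2\alpha}+\frac{\kappa^2}{4\alpha^2}\le\frac12+\frac{3\sigma}{2(1+\sigma)}+\frac1{2(1+\sigma)^2}\le\frac{11}8 .$$

We have

$$2(g-p)=\frac pN\cdot\frac{2\Lambda}{1+\sqrt{1+\Lambda/N}},$$

and the second factor is convex and decreasing in $1/N$. Jensen's inequality and Eq. (11) give

$$\ln\frac1n\ge\frac{2\pi\Lambda}{v+\sqrt{v^2+11\Lambda/8}} . \tag{15}$$

For $E>0$, the right side is at least $\pi E$ whenever $\Lambda\ge vE+\frac{11}{32}E^2$. Put $\delta=m-\epsilon\in[0,2m/3]$. Equations (4) and (6) give $v\le(m+\delta)/\sqrt2$ and

$$\Lambda\ge j(j+1)+0.866\,(2j+1)m+0.1642\,m^2+0.671\,m\delta . \tag{16}$$

Take $E=0.21m+0.74+1.25j$. Then $(m+\delta)E/\sqrt2+\frac{11}{32}E^2$ is at most

$$\begin{aligned}&0.1637m^2+0.631m+0.189+1.07mj+0.64\,j(j+1)&&\text{at }\delta=0,\\&0.263m^2+0.979m+0.189+1.66mj+0.64\,j(j+1)&&\text{at }\delta=2m/3 .\end{aligned}$$

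For $m\ge1$, each line is below the right side of Eq. (16) at the same $\delta$. Both sides are linear in $\delta$, so the inequality holds on the whole interval. Hence

$$w\ge\pi E=\pi\,(0.21m+0.74+1.25j)\qquad(\epsilon\ge J/3,\ \eta\le-\epsilon/2). \tag{17}$$

### The sum over modes

These bounds make $P$ and $\dot S$ finite; Eqs. (23) and (24) below give explicit majorants. With $b=\dot S/4P$, define

$$G=\sum_{\ell m}\int_0^\infty b\,[H(n)-b\epsilon n]\,d\epsilon=4\pi b\dot S-8\pi b^2P=\frac{\pi\dot S^2}{2P}. \tag{18}$$

We must show that $G<\pi^2/6$.

For $\ell\ge1$ we use $H(n)\le n(1+w)$ and maximize the integrand over $b$:

$$b\,[H(n)-b\epsilon n]\le\frac{(1+w)^2}{4\epsilon\,(e^w-1)}\le\frac7{4\epsilon}\,e^{-2w/3}\qquad(w\ge3/2). \tag{19}$$

To check the last step, note that $(1+w)^2e^{-w/3}$ is at most $5.33$, $6.38$ and $6.80$ on $[1.5,2.5]$, $[2.5,3.6]$ and $[3.6,\infty)$, respectively. Each value is below $7(1-e^{-w})$ on its interval. All the bounds used for $\ell\ge1$ have $w\ge3/2$.

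We split $G$ into five parts.

**(i) The mode $\ell=0$.** Here $\eta\ge\epsilon$. On an interval $[\epsilon_a,\epsilon_b]$, Eq. (13) with $L^2=\frac14-2\epsilon_b^2$ gives

$$1/n\ge e^{4\pi\epsilon_a}+e^{\pi\epsilon_a}\left(\frac{8L}{e\,\epsilon_b}\right)^{2L}.$$

On $[0,0.1]$, $[0.1,0.15]$ and $[0.15,0.21]$ this exceeds $13.6$, $13.3$ and $13.0$, respectively. For $\epsilon\ge0.21$, Eq. (7) gives $1/n>12.9$. So $n<0.08$ at all frequencies, and

$$H(n)-b\epsilon n\le\int_0^{0.08}\big[\ln(1+1/n')-b\epsilon\big]_+\,dn' .$$

Integrating over $b\epsilon$,

$$G_1\le\frac12\int_0^{0.08}\ln^2\frac{1.08}{n'}\,dn'=0.04\,(\ln^213.5+2\ln13.5+2)<0.560 .$$

**(ii) Modes with $\ell\ge1$ and $m\le0$.** For $\epsilon\le J/3$ use Eq. (13) with $L=\sqrt7J/3$. For $\epsilon\ge J/3$ use $w\ge4\pi\epsilon$. Then Eq. (19) gives

$$G_2\le\sum_{\ell\ge1}\frac{\ell+1}J\left[\frac{63}{16\sqrt7}\Big(\frac e{8\sqrt7}\Big)^{4\sqrt7J/9}+\frac{63}{32\pi}e^{-8\pi J/9}\right]<0.059+0.014=0.073 .$$

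We used $(\ell+1)/J\le4/3$ and summed two geometric series.

**(iii) Modes with $m\ge1$, at $\epsilon\le J/3$.** By Eq. (14), $n\le q^{2L_\ell}$. Therefore

$$G_3\le\sum_{\ell\ge1}\frac{21\,\ell}{16L_\ell}\left[\frac{e^2J}{20(J+1)}\right]^{4L_\ell/3}<0.092+0.041+0.016+0.033=0.182 .$$

The first three numbers bound the terms $\ell=1,2,3$. The fourth bounds the rest by a geometric series, using $L_\ell\ge\sqrt5J/3$ and $J/(J+1)<1$.

It remains to treat $m\ge1$ at $\epsilon\ge J/3$. Let $\epsilon_1$ be the smallest $\epsilon\ge J/3$ at which $\eta\ge-\epsilon/2$. By Eq. (4), $\epsilon_1\le\max(m,J/3)$. Below $\epsilon_1$, Eq. (17) applies. Above it, Eq. (7) gives $w\ge\pi\epsilon_1+4\pi(\epsilon-\epsilon_1)$. One mode thus contributes at most

$$B_{mj}\ln\frac{3\epsilon_1}J+\Phi(\epsilon_1),\qquad B_{mj}=\frac74e^{-2\pi E/3},\qquad \Phi(\epsilon)=\frac{21}{32\pi\epsilon}\,e^{-2\pi\epsilon/3}. \tag{20}$$

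**(iv) The case $j=0$.** Expression (20) is convex in $\ln\epsilon_1$, so its maximum is at $\epsilon_1=J/3$ or at $\epsilon_1=m$. The second value is the larger, because $\Phi(J/3)<B_{m0}\ln2$. This inequality holds for $m=1$, and its left side decreases faster with $m$. Hence

$$G_4\le\sum_{m\ge1}B_{m0}\ln\frac{6m}{2m+1}+\sum_{m\ge1}\Phi(m)<(0.166+0.135+0.094+0.198)+0.028=0.621 .$$

The number $0.198$ covers all $m\ge4$, with the logarithm replaced by $\ln3$.

**(v) The case $j\ge1$.** We bound the two terms of Eq. (20) separately:

$$G_5\le\ln3\sum_{m,j\ge1}B_{mj}+\sum_{\ell\ge2}(\ell-1)\,\Phi(J/3)<0.059+(0.044+0.032+0.019+0.027)=0.181 .$$

The number $0.027$ covers all $\ell\ge5$, using $\ell-1<J$.

Adding the five parts,

$$G<0.560+0.073+0.182+0.621+0.181=1.617<\frac{\pi^2}6 . \tag{21}$$

By Eq. (18), *the scalar Hawking radiation of every subextremal Kerr–Newman black hole satisfies*

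$$\boxed{\ \dot S<\left(\frac{\pi P}3\right)^{1/2}.\ } \tag{22}$$

## IV. General emission law

We now determine how far below this limit a given black hole lies. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve only absolute constants, independent of the black hole and of the mode.

### Upper bounds

For $\ell=0$ put $y=\epsilon/\sigma$, so that $\eta\ge y/2$. If $\epsilon\le1/4$, use Eq. (13) with $L^2=\frac14-2\epsilon^2$. Then $8L>e$ and $2L\ge1-2\epsilon$, so

$$n\le e^{-\pi y/2}(\sigma\epsilon)^{1-2\epsilon},\qquad (\sigma\epsilon)^{-2\epsilon}=\epsilon^{-2\epsilon}\sigma^{-2\sigma y}\le e^{2(1+y)/e}.$$

If $\epsilon\ge1/4$, then $w\ge\pi y$ and $y\ge1/(4\sigma)$. In both cases

$$n_{00}\lesssim\sigma^2e^{-\epsilon/2\sigma}. \tag{23}$$

For $\ell\ge1$ put $y=\epsilon/\rho$, so that $\eta_+\ge y/2-\ell$. In Eq. (14) we have $q\le\rho^2y$. There are four cases.

* For $\epsilon\le J/3$ and $\ell=1$, we have $2L\ge3-2\epsilon$. As above, $q^{2L}\lesssim\rho^6y^3e^{2y/e}$.
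* For $\epsilon\le J/3$ and $\ell\ge2$, we have $2L\ge2\sqrt5J/3>3$. Then $q^{2L}\le q^3(0.37)^{2L-3}\lesssim\rho^6y^3e^{-\ell}$.
* For $\epsilon\ge J/3$ and $\rho\le1/12$, we have $y\ge\max(4\ell,\frac1{2\rho})$. Then $\eta\ge y/4$ and $w\ge\pi y/2$.
* For $\epsilon\ge J/3$ and $\rho\ge1/12$, we have $y\le12\epsilon$. Either $w\ge\pi\epsilon$ by Eq. (7), or $\epsilon<\ell$ and $w\ge0.21\pi\ell$ by Eq. (17).

Including the factor $e^{-\pi\eta_+}$ in the first two cases, we find an absolute constant $\gamma>0$ such that

$$n_{\ell m}\lesssim\rho^6e^{-\gamma(\ell+\epsilon/\rho)}\qquad(\ell\ge1). \tag{24}$$

The function $H$ is increasing and $H(n)\le n[1+\ln(1+1/n)]$. Equation (2) therefore gives

$$P\lesssim\sigma^4+\rho^8,\qquad \dot S\lesssim\sigma^3\ln\frac2\sigma+\rho^7\ln\frac2\rho .$$

### Lower bounds

The modes $(\ell,m)=(0,0)$ and $(1,1)$ at $\omega\le1/8$ are enough. We use a transfer-matrix estimate of the type developed by Visser and collaborators [16,17]. On the real axis define

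$$\xi=r-1,\qquad \Pi=\Delta R',\qquad Z=\sqrt{K^2+\lambda\Delta},\qquad \mathcal E=Z|R|^2+|\Pi|^2/Z .$$

Equation (3) gives

$$\mathcal E'=\frac{Z'}Z\Big(Z|R|^2-\frac{|\Pi|^2}Z\Big)+\frac{4\lambda}Z{\rm Re}(\bar R\,\Pi),\qquad |\mathcal E'|\le\frac{\sqrt{Z'^2+4\lambda^2}}Z\,\mathcal E .$$

The conserved current is ${\rm Im}(\bar R\,\Pi)=\sigma c$. At the horizon,

$$\mathcal E\to2|K|\,(|A_+|^2+|A_-|^2)\ge\frac{2\sigma c}{|\Gamma|}.$$

For $\xi\ge1/\omega$, the function $U=\sqrt\Delta\,R$ obeys

$$U''+\Big[h^2+\frac{\sigma^2-\lambda\Delta}{\Delta^2}\Big]U=0,\qquad h=\frac K\Delta\asymp\omega .$$

The quantity $h|U|^2+|U'|^2/h$ has logarithmic derivative $O(\omega^{-1}\xi^{-2})$ and tends to $2\sigma c$ at infinity. It follows that $\mathcal E\lesssim\sigma c$ at $\xi=1/\omega$, where $Z\asymp1/\omega$. Therefore

$$|\Gamma|\gtrsim\exp\left[-\int_\sigma^{1/\omega}\frac{\sqrt{Z'^2+4\lambda^2}}Z\,d\xi\right]. \tag{25}$$

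For the mode $(0,0)$ take $\sigma/16\le\omega\le\sigma/8$. Then $0\le\lambda\le\omega^2$ and $Z\ge\omega r^2$. Moreover $Z$ increases monotonically from order $\omega$ to order $1/\omega$. The integral in Eq. (25) is $2\ln(1/\omega)+O(1)$. Since $0<x\le\pi$, we obtain $n_{00}\gtrsim\sigma^2$.

For the mode $(1,1)$ suppose $\sigma\le a$, and take $a/16\le\omega\le a/8$. Then $K\le-a/2$ at the horizon, so $x<0$ and $n\ge|\Gamma|$. By Eq. (5), $7/4\le\lambda=2+O(a^2)$. We split the integral at $\xi=2a$.

* On $\sigma\le\xi\le2a$ we have $Z\gtrsim a$. Indeed $|K|\ge3a/16$ up to $\xi=\sigma+a/2$, and $\Delta\ge a^2/4$ beyond that point. Also $|Z'|\le|K'|+\lambda\xi/Z\lesssim1$. This range contributes $O(1)$.
* On $2a\le\xi\le1/\omega$, let $\zeta=a^2(\xi^2+\xi^{-2})\lesssim1$. Then $Z\ge\xi$, $Z^2=2\xi^2[1+O(\zeta)]$ and $ZZ'=2\xi[1+O(\zeta)]$. The integrand is $3\xi^{-1}[1+O(\zeta)]$, and this range contributes $6\ln(1/a)+O(1)$.

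Hence $n_{11}\gtrsim a^6$.

Integrating over the two frequency bands gives lower bounds that match the upper bounds. When $a\le\sigma$, the first band alone suffices. Restoring $M$, with $a$ and $\sigma=(r_+-r_-)/2$ measured in units of $M$, we find that *on the whole subextremal Kerr–Newman family*

$$\boxed{\ M^2P\asymp\sigma^4+a^8,\qquad M\dot S\asymp\sigma^3\ln\frac2\sigma+a^7\ln\frac2a.\ } \tag{26}$$

The coefficient left undetermined in Ref. [9] is therefore

$$C=\frac{\dot S}{P^{1/2}}\asymp\frac{\sigma^3\ln(2/\sigma)+a^7\ln(2/a)}{\sigma^2+a^4}. \tag{27}$$

Since $a^2+\sigma^2=1-Q^2/M^2$, it tends to zero if and only if $|Q|/M\to1$. For Kerr black holes it lies between two positive constants at all spins, even though $T\to0$ at extremality.

As $|Q|/M\to1$ at fixed $M$, define the effective dimension by $D/(D+1)=\lim\,(\ln\dot S/\ln P)$. Along the curves $\sigma=a^k$, Eq. (26) gives

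$$D=\begin{cases}3,&0<k\le2,\\[2pt]\dfrac{3k}{8-3k},&2\le k\le7/3,\\[6pt]7,&k\ge7/3 .\end{cases} \tag{28}$$

Every value in $[3,7]$ occurs, and Eq. (26) excludes all others.

At $a=0$, Eq. (26) reproduces Hod's scaling [8]. The powers of $a$ agree with Starobinsky's low-frequency approximation [11]. The competition between $s$-wave and superradiant energy emission from slowly rotating holes has also been discussed in Ref. [18].

## V. Summary

We have shown that the scalar Hawking radiation of any subextremal Kerr–Newman black hole carries less entropy than one channel can carry at the same power. The upper-bound form of Bekenstein and Mayo's proposal thus survives charge, rotation and superradiance.

The dependence of $C$ on charge and spin pointed out in Ref. [9] amounts to a bounded factor, except near the extremal RN solution. There the effective dimension ranges from 3 to 7, depending on how the spin compares with the temperature.

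The results concern a neutral massless scalar field in four dimensions. We have not treated other spins or dimensions, and we do not claim that $\pi/3$ is the best constant for black holes. The background is classical, so the results apply above the very low temperatures at which quantum fluctuations of the near-horizon throat alter the emission [19,20].
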